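# Minimal Flavour Violation from a Finite Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the flavour-changing predictions of Minimal Flavour Violation (MFV) do not require a continuous symmetry. With the Yukawa couplings as the only spurions, inserted any number of times, the group $2O\times 2I$ of order 5760 enforces the MFV pattern in $K$, $B_d$, $B_s$ and $D$ mixing, for any orientation of the light-family Yukawa couplings. We prove that no smaller subgroup of $U(3)^3$ does so. Adding a finite group of phases extends the result to all dimension-six quark operators. Tetrahedral groups, and finite groups under which the left-handed quarks form a triplet, fail in every orientation. We also determine the smallest group that reproduces the meson-mixing predictions of $U(2)^3$: it has order 43200.

## 1 Introduction

New physics near the TeV scale can agree with flavour data only if it respects an approximate flavour symmetry. The two standard choices in the quark sector are reviewed by Isidori and Straub [1]. The first is MFV, a $U(3)^3$ symmetry broken by the Yukawa couplings [2,3]. It predicts the same relative correction in $s\to d$, $b\to d$ and $b\to s$ transitions. The second is $U(2)^3$ with three small spurions [4]. It predicts a common correction to $B_d$ and $B_s$ mixing, and no new phase in $K$ mixing.

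These symmetries are sufficient, and it is natural to ask how much of them is necessary. The smallest connected group that protects generic TeV-scale dynamics has recently been identified as $SU(2)_q\times U(1)_X$ [5,6], which allows a richer pattern of flavour violation than MFV. Finite groups are attractive because their breaking produces no exact Goldstone bosons, but the known results are weaker. Finite subgroups of $SU(3)^3$ admit new $\Delta F=2$ operators and need additional dynamical assumptions [7], and Ref. [1] regards their phenomenology as distinct from that of MFV. The binary tetrahedral group is known to reproduce the $SU(2)$ selection rules for four-quark operators without spurion insertions [8,5].

Here we include the spurions to all orders and obtain the following results.

- **i.** The group $2O\times2I$, the product of the binary octahedral and binary icosahedral groups, enforces the MFV relations in meson mixing. A finite extension by phases also enforces them in $\Delta F=1$ transitions.
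- **ii.** Its order, 5760, is the smallest possible for a subgroup of $U(3)^3$ broken by the Yukawa couplings in an arbitrary light-family orientation.
- **iii.** Even with a tuned orientation or additional spurions, a finite group must act on the light left-handed quarks as the octahedral or the icosahedral group.
- **iv.** With the spurions of the $U(2)^3$ framework, the minimal order is 43200.

In section 2 we formulate the problem and derive i. In section 3 we prove iii and ii. Section 4 deals with $U(2)^3$.

## 2 Minimal Flavour Violation with a finite symmetry

### 2.1 Spurions and power counting

We consider the baryon-number-conserving dimension-six operators built from Standard Model fields, with leptons and bosons neutral under the flavour group $G\subset U(3)^3$. Their coefficients at the scale $\Lambda$ are $G$-covariant polynomials, of any degree, in $Y_{u,d}$ and their conjugates. Flavour-blind phases are allowed.

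A $U(3)^3$ rotation brings any pair of Yukawa matrices to the form

$$
Y_u=\begin{pmatrix}X_u&0\\0&y_t\end{pmatrix},\qquad
Y_d=\begin{pmatrix}X_d&W\\0&z\end{pmatrix},\tag{1}
$$

where $X_{u,d}$ are $2\times2$ blocks and $|z|\simeq y_b$. We split the fields accordingly, as $Q=(q,q_3)$, $U=(u,u_3)$ and $D=(d,d_3)$. This form is preserved by

$$
\mathcal K=U(2)_q\times U(2)_u\times U(2)_d\times U(1)_{d_3}.
$$

Backgrounds related by $\mathcal K$ have the same masses and CKM matrix, but a finite group can distinguish them. We call them different *orientations*.

Let $P$ and $R$ be the projectors on $q_3$ and $d_3$. Since $Y_d^\dagger PY_d=|z|^2R$, in the down-quark mass basis we have

$$
P_{ij}=\lambda_{ij}\equiv V_{ti}^*V_{tj},\qquad R_{ij}=\frac{y_iy_j}{|z|^2}\,\lambda_{ij}.\tag{2}
$$

An all-orders spurion expansion is predictive only together with a power counting [9]. We keep $y_t$, the Cabibbo angle $\theta_C$, the CKM phase and the coefficients of the polynomials fixed, and take $\varepsilon\to0$ with

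$$
y_b,\ V_{cb},\ V_{ub}\propto\varepsilon,\qquad y_c,\ y_s\propto\varepsilon^2,\qquad y_d\propto\varepsilon^3,\qquad y_u\propto\varepsilon^4.\tag{3}
$$

Thus $\lambda_{ds}\sim\varepsilon^2$ and $\lambda_{db},\lambda_{sb}\sim\varepsilon$. The largest of the norms of $X_u$, $X_d$ and $W$ is denoted by $\eta\sim\varepsilon^2$. Numerically $\eta\simeq y_c$.

For estimates we use the TeV-scale values $y_c\approx3.1\times10^{-3}$, $y_s\approx2.7\times10^{-4}$ and $|\lambda_{ds}|\approx3.5\times10^{-4}$. They give

$$
y_c^2/|\lambda_{ds}|^2\approx80,\qquad y_s^2/|\lambda_{ds}|^2\approx0.6,\tag{4}
$$

so neither $y_c^2$ nor $y_s^2$ is negligible in $K$ mixing, in agreement with (3).

We say that $G$ *enforces MFV in meson mixing* if the following hold for every $G$-invariant Lagrangian and every orientation.

- **(M1)** The coefficient of $(\bar d_{iL}\gamma_\mu d_{jL})^2$ is $\lambda_{ij}^2\,[a+o(1)]$, with the same real $a$ for $K$, $B_d$ and $B_s$.
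- **(M2)** All other down-type $\Delta F=2$ coefficients are $o(|\lambda_{ij}|^2)$.
- **(M3)** All $\Delta C=2$ coefficients are $o(\varepsilon^4)$.

### 2.2 The group $2O\times2I$

We use three classical facts [10,11].

**(F1)** A finite subgroup of $SO(3)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The cyclic and dihedral groups preserve an axis up to sign, and hence a spin-2 tensor. For $A_4$, $S_4$ and $A_5$ the lowest non-zero spin containing an invariant is 3, 4 and 6, respectively. Their double covers in $SU(2)$ are $2T$, $2O$ and $2I$, of order 24, 48 and 120.

**(F2)** The group $2I$ has two doublets, $\mathbf 2$ and $\mathbf 2'$, exchanged by its outer automorphism. The representations of spin $j\le5/2$ built from either doublet are irreducible. The two versions are inequivalent for $j=1/2,\,1$ and equivalent for $j=3/2,\,2,\,5/2$.

**(F3)** A finite irreducible subgroup of $U(3)$ is either monomial or primitive. In the primitive case its projective image is $A_5$, $PSL(2,7)$, $A_6$, or one of the three Hessian groups $Z_3^2\rtimes Z_4$, $Z_3^2\rtimes Q_8$ and $Z_3^2\rtimes SL(2,3)$. The orders are 60, 168, 360, 36, 72 and 216. All six groups have trivial centre. Every non-trivial normal subgroup of a Hessian group contains $Z_3^2$.

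We now define

$$
G_*=2O\times2I,\qquad q\sim(\mathbf2,\mathbf1),\quad u\sim(\mathbf1,\mathbf2),\quad d\sim(\mathbf1,\mathbf2'),\tag{5}
$$

with the third family neutral. This is a subgroup of $SU(2)^3\subset\mathcal K$. The two right-handed doublets are inequivalent, which allows a single factor $2I$ to replace $SU(2)_u\times SU(2)_d$.

Let $k$ be the number of insertions of $X_u$, $X_d$, $W$ and their conjugates in a term of the Lagrangian. Powers of $z$ are not counted. The basic selection rule is the following.

> A $G_*$-invariant term with $k<4$ is $SU(2)^3$-invariant. The only exceptions are $(\bar UU)(\bar DD)$ operators with one $X_u$ and one $X_d$. For $(\bar QQ)(\bar DD)$ operators, the only additional invariants with $k=4$ contain three $X_u$ and one $X_d$.

To prove it, decompose the term into components of spin $(j_q,j_u,j_d)$, each of which is separately $G_*$-invariant. Suppose that the operator contains $\ell$ light left-handed and $r$ light right-handed fields, with $\ell+r\le4$. It then has $\ell+k$ indices of $SU(2)_q$. This number is even, because $-1\in2O$.

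If $j_q\neq0$, then $j_q\ge4$ by (F1). Hence $\ell+k\ge8$ and $k\ge4$.

If $(j_u,j_d)\ne(0,0)$, then (F1) and (F2) give $j_u+j_d\ge3$, with equality only for $(3/2,3/2)$. There are at most $r+k$ right-handed doublet indices, so $r+k\ge6$. For $r\le2$ this gives $k\ge4$.

At dimension six, $r\ge3$ occurs only in operators with four right-handed quarks. For these $\ell=0$ and $k$ is even. The only case with $k<4$ is then $k=2$, $r=4$, with three $u$ and three $d$ indices. This is the stated exception.

Finally, $(\bar QQ)(\bar DD)$ has $\ell,r\le2$. At $k=4$ only $(0,3/2,3/2)$ is possible, and its three $u$ indices must come from three factors of $X_u$. This completes the proof.

### 2.3 Meson mixing

We now show that $G_*$ satisfies (M1)–(M3). By the selection rule, $\Delta F=2$ terms that are not $SU(2)^3$-invariant are $\mathcal O(\eta^4)=\mathcal O(\varepsilon^8)$. We may therefore assume $SU(2)^3$ invariance.

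Choose a basis $(q_1,q_2)$ by projecting the mass eigenstates $d_L,s_L$ on the light plane and orthonormalizing. Choose $(d_1,d_2)$ in the same way from $d_R,s_R$. Consider the $U(1)\subset SU(2)_q\times SU(2)_d$ under which $q_1,d_1$ have charge $+1$ and $q_2,d_2$ have charge $-1$. Assign charges $+1,-1,0$ to the mass eigenstates $d,s,b$. Equations (2) and (3) give two estimates.

- The overlap between a basis field and a mass eigenstate whose charges differ by $p$ is $\mathcal O(\varepsilon^{|p|})$.
- A component of $X_u$, $X_d$ or $W$ with charge $p$ is $\mathcal O(\varepsilon^{|p|+1})$. Indeed, $X_u$ and $W$ have $|p|=1$ and are $\mathcal O(\varepsilon^2)$. The diagonal entries of $X_d$ have $p=0$ and are $\mathcal O(\varepsilon^2)$. Its off-diagonal entries have $|p|=2$ and are $\mathcal O(\varepsilon^4)$.

The $K$-mixing operators have charge 4, and the $B_{d,s}$-mixing operators have charge 2, in absolute value. An invariant term with $k$ insertions therefore contributes $\mathcal O(\varepsilon^{4+k})$ to the former and $\mathcal O(\varepsilon^{2+k})$ to the latter. At leading order only the spurion-free operators remain.

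Among these, the structure $\epsilon^{ab}(\bar q_3q_a)(\bar q_3q_b)$, its conjugate and its right-handed analogue drop out. They are antisymmetric, whereas both quarks in $(\bar d_id_j)^2$ have the same flavour. The remaining flavour tensors are products of $1$, $P$ and $R$, and the corresponding operators are Hermitian. The product of two $P$ gives (M1). Since $R_{ij}=o(|\lambda_{ij}|)$ for $i\ne j$, we also obtain (M2).

For $D$ mixing, the basis that diagonalizes $X_u$ is exactly the mass basis. Under the $U(1)\subset SU(2)_q\times SU(2)_u$ that leaves $X_u$ fixed, a $\Delta C=2$ operator has charge 4. This requires at least four insertions of $X_d$ or $W$. The coefficient is $\mathcal O(\varepsilon^8)$, which proves (M3).

### 2.4 All dimension-six operators

To control chirality-changing operators as well, we add finitely many phases:

$$
G_+=G_*\times Z_3^3\times Z_4 .\tag{6}
$$

The three $Z_3$ factors multiply $q$, $u$ and $d$ by cube roots of unity, and $Z_4$ multiplies $d_3$ by powers of $i$.

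> Every $G_+$-covariant coefficient is a sum of $\mathcal K$-covariant monomials, each multiplied by a bounded flavour-independent function of $z$, plus a remainder. The remainder is $\mathcal O(y_cy_s)$ for $(\bar UU)(\bar DD)$, $\mathcal O(y_c^3y_s+\eta^5)$ for $(\bar QQ)(\bar DD)$, and $\mathcal O(\eta^4)$ for all other operators.

Terms that violate $SU(2)^3$ obey these bounds by section 2.2. In an $SU(2)^3$-invariant term, the net number of indices of each type (fundamental minus antifundamental) is even. By $Z_3$ invariance it is a multiple of six. The fields supply at most two units, or one for $(\bar QQ)(\bar DD)$, and each spurion supplies at most one. A non-zero net number thus requires $k\ge4$, or $k\ge5$ for $(\bar QQ)(\bar DD)$. All other terms are $U(2)^3$-invariant.

Take such a term and remove its powers of $z$ and $z^*$. Let $N$ denote net numbers. Invariance under the overall phase of the light fields, together with baryon number, gives $N_W=N_{q_3}+N_{u_3}+N_{d_3}$. The $U(1)_{d_3}$ charge is therefore

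$$
\nu=N_{d_3}-N_W=-N_{q_3}-N_{u_3},\qquad|\nu|\le2 .
$$

A factor $z^pz^{*p'}$ that restores $Z_4$ has $p-p'\equiv\nu \pmod 4$, and hence $p+p'\ge|\nu|$. It equals the minimal factor required by $U(1)_{d_3}$ times a number of modulus at most one. This proves the statement.

The $\mathcal K$-covariant terms are those of MFV in its non-linear form [12], since $P$ and $R$ are themselves covariant functions of the Yukawa matrices. For completeness we derive their flavour structure. By the first fundamental theorem for unitary groups, they are products of traces and of matrix strings that join a quark to an antiquark. Let $B=Y_dY_d^\dagger/|z|^2$, which is diagonal and bounded in the down mass basis. Written as $3\times3$ matrices, the blocks of $Y_d$ are

$$
z\to PY_d,\qquad W\to(B-1)PY_d,\qquad X_d\to(1-BP)Y_d .\tag{7}
$$

Consider matrices $M=\delta+\sum\delta'P\delta''$, with $\delta,\delta',\delta''$ diagonal and bounded. They are closed under multiplication, because $P\delta P=\mathrm{tr}(P\delta)P$. Their off-diagonal entries are $\mathcal O(\lambda_{ij})$. A string between down quarks that does not contain $X_u$ has one of the following forms:

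- left–left: $P$, $1-P$ or $|z|^2M$;
- left–right: one of the matrices (7), or $|z|^2MY_d$;
- right–right: $R$, $1-R$ or $Y_d^\dagger MY_d$.

A string containing $X_u$ is $\mathcal O(y_c^2)$, times a factor $y_j$ for each right-handed end $j$. In a $\Delta F=2$ coefficient, both strings join flavour $j$ to flavour $i$. For $i$ lighter than $j$ we have $B_{ii}=\mathcal O(y_s^2/y_b^2)$. Up to the remainders above, we thus find

$$
\begin{aligned}
\bar d_{iL}\gamma_\mu d_{jL}:&\quad\lambda_{ij}\,[a_1+\mathcal O(\xi_{ij})],\\
\bar d_{iL}\sigma_{\mu\nu}d_{jR},\ \ \bar d_{iL}d_{jR}:&\quad y_j\lambda_{ij}\,[a_1'+\mathcal O(\xi_{ij})],\\
(\bar d_{iL}\gamma_\mu d_{jL})^2:&\quad\lambda_{ij}^2\,[a_2+\mathcal O(\xi_{ij})],
\end{aligned}\tag{8}
$$

where $\xi_{ij}=y_b^2+y_s^2/y_b^2+y_c^2/|\lambda_{ij}|$. The constants depend on the operator but not on the flavour, and $a_2$ is real. The other chiralities are suppressed by $y_i/y_j$ or $y_iy_j/y_b^2$. These are the universality relations of Ref. [1]. The corrections $\xi_{ij}$ are already present for the continuous group $\mathcal K$.

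The effects specific to the finite group are small. In $K$ mixing,

$$
y_c^4/|\lambda_{ds}|^2\approx8\times10^{-4},\qquad y_c^3y_s/|\lambda_{ds}|^2\approx7\times10^{-5}.\tag{9}
$$

The second ratio multiplies left–right operators, to which $\epsilon_K$ is about 400 times more sensitive [13]. For coefficients of order one, it changes the MFV contribution by a few per cent.

### 2.5 Comparison with other approaches

Zwicky and Fischbacher [7] place the three families in triplets of finite subgroups of $SU(3)$. They show that new $\Delta F=2$ invariants are unavoidable. They recover TeV-scale protection if $\Delta F=2$ amplitudes factorize, or if each Yukawa insertion carries an extra suppression. We assume neither. Section 3.1 shows that without some such assumption a triplet assignment fails for every embedding.

Kakushadze [8] introduced tetrahedral groups to suppress four-quark operators, aiming at a scale of 10–100 TeV. Greljo, Palavrić and Stefanek [5] identify $2T$ as the minimal finite substitute for $SU(2)_q$ at the level of spurion-independent operators. We find that the charm Yukawa coupling spoils this equivalence. By (4), the tetrahedral invariant generically raises the MFV bound of about 6 TeV [1] to roughly 50 TeV. On the other hand, (F1) shows that $SU(2)_q$ in Ref. [5] can be replaced by $2I$ without changing any dimension-six operator with fewer than eight doublet insertions.

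Binary polyhedral groups have also been used to generate mass textures [14]. The agreement between their low-order invariants and those of $SU(2)$ is familiar from the theory of unitary designs [15]. The simultaneous use of $K$ and $D$ mixing in section 3.1 follows an idea of Refs. [8,16].

## 3 The minimal flavour group

Let $G$ now be any finite subgroup of $U(3)^3$. Let $G_0\subset G$ be the stabilizer of the limiting background $Y^0$, in which only $y_t$ is non-zero.

Any $G_0$-covariant polynomial $F$ can be promoted to a $G$-covariant one. Choose a real polynomial $\chi$ that equals 1 to tenth order at $Y^0$ and vanishes to tenth order at the other points of the finite orbit $GY^0$. Then

$$
\hat F(Y)=\frac1{|G_0|}\sum_{g\in G}\chi(g^{-1}Y)\;g\cdot F(g^{-1}Y)\tag{10}
$$

is $G$-covariant and equals $F+\mathcal O(\varepsilon^{10})$ on our backgrounds. This step uses the fact that insertions of $y_t$ are not suppressed. We may therefore test (M1)–(M3) with $G_0$-invariant operators.

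The group $G_0$ preserves the $2+1$ splitting of $Q$ and $U$. It rotates the currents $J_q^a=\bar q\gamma_\mu\sigma^aq$ and $J_u^a=\bar u\gamma_\mu\sigma^au$ through finite groups $\Gamma_q,\Gamma_u\subset SO(3)$. If it preserves the direction $d_3$, we define $J_d^a$ and $\Gamma_d$ in the same way.

At $\varepsilon\to0$, let $n_c,n_s$ be the unit Bloch vectors of $c_L,s_L$. The angle between them is $2\theta_C$. Let $m_c,m_s$ be the Bloch vectors of $c_R,s_R$. The flavour-changing parts of the currents are proportional to complex null vectors $e_c,e_s,f_c,f_s$, orthogonal to $n_c,n_s,m_c,m_s$ respectively.

### 3.1 Left-handed quarks

> If (M1) and (M3) hold for even one orientation, then $\Gamma_q$ is $S_4$ or $A_5$. Moreover, $G$ cannot act irreducibly on $Q$.

Additional spurions only add operators, so they do not affect this statement.

If $\Gamma_q$ is cyclic or dihedral, with axis $v$, then $(v\cdot J_q)^2$ is invariant. Its $\Delta C=2$ and $\Delta S=2$ coefficients are proportional to $(v\cdot e_c)^2$ and $(v\cdot e_s)^2$. Both vanish only if $v$ is parallel to both $n_c$ and $n_s$, which is impossible.

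If $\Gamma_q=A_4$, in suitable axes there is an invariant

$$
|\epsilon_{abc}|\;J_q^aJ_q^b\;\mathrm{tr}(X_u^\dagger\sigma^cX_u).\tag{11}
$$

Its leading $\Delta C=2$ and $\Delta S=2$ coefficients are $y_c^2\Sigma(e_c,e_c)$ and $y_c^2\Sigma(e_s,e_s)$, where $\Sigma_{ab}=|\epsilon_{abc}|\,n_c^c$ is real, traceless and non-zero. Its contribution to $B$ mixing is $\mathcal O(\varepsilon^6)$, so $a=0$ in (M1). Both coefficients must therefore vanish.

On the conic of null vectors, $\Sigma(e,e)$ is a binary quartic that determines $\Sigma$. It would have the four distinct roots $e_c,e_c^*,e_s,e_s^*$. Writing $n=n_c$, $n'=n_s$ and $x=\cos2\theta_C$, this gives

$$
\Sigma_{ab}=\kappa\left(n_an'_b+n'_an_b-\tfrac23x\,\delta_{ab}\right),\qquad\kappa\ne0 .
$$

The diagonal entries of $\Sigma$ vanish, so $n_an'_a=x/3\neq0$ for each $a$. The off-diagonal entries then give

$$
n_1n_2n_3=\tfrac13\kappa x\,(1-n_a^2),\qquad a=1,2,3 .
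$$

Hence $n_a^2=1/3$ and $n'=xn$. This contradicts the observed Cabibbo angle, and proves the first claim.

For the second claim, normalize each element of $G_0$ so that it fixes $q_3$. The projective action of $G_0$ on $Q$ then becomes a subgroup $H\subset U(2)$ that projects onto $S_4$ or $A_5$. Both groups contain a subgroup $Z_2^2$, whose two generators lift to anticommuting matrices. Thus $-1\in H$, and $|H|$ is a multiple of 48 or 120.

Among the primitive groups of (F3), only $A_6$ has a suitable order. It is excluded because it has trivial centre and no subgroup of index three. If $G$ were monomial, $H$ would have an abelian normal subgroup of index at most six. Its image could only be $Z_2^2\subset S_4$, whose lifts do not commute. This proves the second claim.

### 3.2 Right-handed quarks

From now on we require (M1)–(M3) for all orientations. We repeatedly use one observation. A non-zero tensor $\Phi$ in an irreducible representation cannot be orthogonal to all rotations of a tensor that has a non-zero component in that representation.

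**(a)** *The group $\Gamma_u$ is $S_4$ or $A_5$. So is $\Gamma_d$, when it is defined.*

Otherwise there is an invariant $\Phi$ of spin 2 or 3. The operators $\Phi_{ab}J_u^aJ_u^b$ and $\Phi_{abc}J_u^aJ_u^b\,\mathrm{tr}(X_u\sigma^cX_u^\dagger)$ have $\Delta C=2$ coefficients $\Phi(f_c,f_c)$ and $y_c^2\Phi(f_c,f_c,m_c)$. These are non-zero for some orientation, which violates (M3). The same operators with $u\to d$ violate (M2).

**(b)** *There is no invariant of spin $(j_q,j_u)=(2,2)$. When $\Gamma_d$ is defined, there is none of spin $(j_q,j_d)=(2,2)$.*

Such an invariant gives the operator

$$
\Phi_{ab,cd}\;J_q^aJ_u^c\;\mathrm{tr}(X_u^\dagger\sigma^bX_u\sigma^d),\tag{12}
$$

or its analogue with $u\to d$. The left–right $\Delta F=2$ coefficient is $y_c^2\Phi(e_c,n_c;f_c,m_c)$ or $y_s^2\Phi(e_s,n_s;f_s,m_s)$. It is of order $\varepsilon^4$ for some orientation.

**(c)** *When $\Gamma_d$ is defined, the triplets $J_u$ and $J_d$ are inequivalent.*

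An intertwiner $\Psi$ would give the invariant $\Psi_{cd}J_q^aJ_d^d\,\mathrm{tr}(X_u^\dagger\sigma^aX_u\sigma^c)$. Its $\Delta S=2$ coefficient is $y_c^2(e_s\cdot n_c)\Psi(m_c,f_s)$. Since $|e_s\cdot n_c|\propto\sin2\theta_C$, this violates (M2) for some orientation.

**(d)** *If $G_0$ does not preserve $d_3$, it acts on $D$ as a primitive group other than $A_5$.*

In each of the other cases, a spurion-free operator generates $K$ mixing at order one.

If the action is reducible, it preserves a rank-one projector $R'\ne R$. The restriction of $R'$ to the light plane has a Bloch vector $v\ne0$, and $(\bar DR'D)^2$ has $\Delta S=2$ coefficient proportional to $(v\cdot f_s)^2$.

If the action is monomial, it permutes three orthogonal projectors $R_i$. Their restrictions have Bloch vectors $v_i$ that sum to zero and do not all vanish. The tensor $\sum_iv_iv_i^T$ has rank one or two, and hence a non-zero spin-2 part. The invariant $\sum_i(\bar DR_iD)^2$ therefore violates (M2).

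The triplet of $A_5$ preserves, up to a phase, a non-degenerate symmetric form $\omega$, which cannot vanish on the light plane. The invariant $\omega_{ik}^*\omega_{jl}(\bar D_iD_j)(\bar D_kD_l)$ has $\Delta S=2$ coefficient $\omega_{dd}^*\omega_{ss}$, which is non-zero for generic orientation.

In case (d) we let $\Gamma_d$ denote the projective image of $G_0$ on the triplet $D$. In all cases $\Gamma_d$ has trivial centre.

### 3.3 The order of the group

> If $G$ enforces MFV in meson mixing, then $|G|\ge5760$. If $|G|<9216$, then $|G|=5760$, and $G$ acts on the light quarks as in (5), up to phases and changes of basis.

Let $\Gamma_{qu}\subset\Gamma_q\times\Gamma_u$ be the joint image of $G_0$. By Goursat's lemma it is a fibre product over a common quotient of $\Gamma_q$ and $\Gamma_u$, which is $1$, $Z_2$, $S_3$, $S_4$ or $A_5$.

The spin-2 representation of $S_4$ contains the doublet of its quotient $S_3$. That of $A_5$ is its unique five-dimensional irreducible representation. The last three quotients therefore give an invariant of spin $(2,2)$, and are excluded by (b). It follows that $\Gamma_{qu}$ is one of the following:

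- $A_5\times A_5$, of order 3600;
- the product of $S_4$ and $A_5$, of order 1440;
- a subgroup of $S_4\times S_4$ that contains $A_4\times A_4$, of order at least 288.

The same holds for $\Gamma_{qd}$ when $d_3$ is preserved.

Let $G_{qu}$ be the image of $G_0$ in $U(2)_q\times U(2)_u$. Commutators of lifts of the subgroups $Z_2^2\times1$ and $1\times Z_2^2$ give the elements $(-1,1)$ and $(1,-1)$. Thus $|G_{qu}|$ is a multiple of $4|\Gamma_{qu}|$. In the first case this gives $|G|\ge14400$.

Consider next the third case, where $|G_{qu}|\ge1152$. Let $N$ be the kernel of $G_0\to G_{qu}$. We claim that $N$ has non-trivial image in $\Gamma_d$. Otherwise $\Gamma_d$ is a quotient of $G_{qu}$ and, having trivial centre, of $\Gamma_{qu}$. It is then solvable, so it is a Hessian group or $S_4$.

A Hessian group has no non-trivial normal 2-subgroup. It would therefore be a quotient of a subgroup of $S_3\times S_3$. This is impossible, since it contains elements of order four.

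If $\Gamma_d=S_4$, the images of $A_4\times1$ and $1\times A_4$ are commuting normal subgroups of $S_4$, each equal to $1$ or $A_4$. They cannot both be trivial, since $A_4\times A_4$ has index at most four in $\Gamma_{qu}$. Exactly one of them is therefore $A_4$.

- If it is the image of $A_4\times1$, then $\Gamma_{qd}$ is a quotient of $\Gamma_{qu}/(1\times A_4)$. Its order is at most 48, which contradicts $|\Gamma_{qd}|\ge288$.
- If it is the image of $1\times A_4$, then $J_u$ and $J_d$ are equivalent irreducible representations of $A_4\times A_4$. On $\Gamma_{qu}$ they can differ only by a sign character. This character is trivial, because both triplets have unit determinant. That contradicts (c).

The image of $N$ is thus a non-trivial normal subgroup of $\Gamma_d$. Either it has order at least nine, or it contains $Z_2^2\subset S_4$, whose lifts do not commute. In both cases $|N|\ge8$, and $|G|\ge8\times1152=9216$.

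Only the second case remains, and there $|G|$ is a multiple of 5760. This proves the bound.

If $|G|=5760$, then $G\simeq G_{qu}$, and $\Gamma_d$ is a quotient of $S_4\times A_5$. By (a) and (d) it is one of the two factors, acting on the doublet $d$. By (b) it is the factor $\Gamma_u$. By (c) this factor has two inequivalent faithful representations in $SO(3)$, which is true for $A_5$ but not for $S_4$. We have thus recovered (5).

## 4 Finite subgroups of $U(2)^3$

In the framework of Refs. [1,4] the spurions are $\Delta_u\sim(2,\bar2,1)$, $\Delta_d\sim(2,1,\bar2)$ and $\mathbf V\sim(2,1,1)$, with

$$
Y_u=y_t\begin{pmatrix}\Delta_u&x_t\mathbf V\\0&1\end{pmatrix},\qquad
Y_d=y_b\begin{pmatrix}\Delta_d&x_b\mathbf V\\0&1\end{pmatrix}.\tag{13}
$$

The scaling (3) now means $\mathbf V,\Delta_d\sim\varepsilon$ and $\Delta_u\sim\varepsilon^2$. The predictions of $U(2)^3$ [4,17] are (M2) and the left-handed coefficients

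$$
c_K=\lambda_{ds}^2\,[h_K+o(1)],\qquad c_{B_i}=\lambda_{ib}^2\,[h_B+o(1)],\tag{14}
$$

where $h_K$ is real and $h_B$ is a complex number common to $B_d$ and $B_s$.

> A subgroup of $U(2)^3$ that enforces these predictions for every orientation of the spurions has order at least 43200. The bound is attained by $2I\times2I\times Z_3$, where the first $2I$ and the $Z_3$ act on $q$, and the second $2I$ acts on $(u,d)$ as $(\mathbf2,\mathbf2')$.

We first show that this group is sufficient. Terms that violate $SU(2)_q$ need at least eight spurions. By section 2.2, down-type $\Delta F=2$ terms that violate $SU(2)_u\times SU(2)_d$ need at least four. Either one of these is $\Delta_u$, or $j_u=0$ and $j_d\ge6$, which requires at least eight. All such terms are $o(\varepsilon^4)$.

For $SU(2)^3$-invariant terms we repeat the charge counting of section 2.3. A component of $\mathbf V$ has unit charge and is $\mathcal O(\varepsilon)$, while a component of $\Delta_{u,d}$ with charge $p$ is $\mathcal O(\varepsilon^{|p|+1})$. Only terms without $\Delta_{u,d}$ survive at leading order. Their right-handed currents are built from $1$ and $R$, which gives (M2).

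A left-handed term that violates $U(2)_q$ has a net number of at least six $q$ indices. It contains either five or more factors of $\mathbf V$, or four factors and two third-family fields, and is negligible in both cases. The leading terms are therefore $U(2)^3$-invariant, and (14) follows.

We turn to the lower bound. Let $n$ be the Bloch vector of $\mathbf V$, so that $\lambda_{ds}\propto e_s\cdot n$ at leading order. Contract an invariant $\Phi$ of $\Gamma_q$, of spin 2, 3 or 4, with two currents $J_q$ and the required number of factors $\mathbf V^\dagger\sigma^a\mathbf V$. For spin 2 or 3, the resulting $\Delta S=2$ coefficient is of order $1$ or $\varepsilon^2$ for some orientation.

For spin 4 the coefficient is $|\mathbf V|^4\Phi(e_s,e_s,n,n)$. Write $e_s=e_1+ie_2$, with its phase chosen so that $\lambda_{ds}$ is real. The imaginary part is then $2|\mathbf V|^4\Phi(e_1,e_2,n,n)$. The spin-4 part of a product of four non-zero vectors is a product of four non-zero binary quadratics, so it does not vanish. Hence $h_K$ is complex for some orientation, and we must have $\Gamma_q=A_5$.

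The same construction with $J_d$ and $\mathrm{tr}(\Delta_d\sigma^a\Delta_d^\dagger)$ violates (M2), unless $\Gamma_d=A_5$. The operator (12), with $J_d$ and $\Delta_d$, then forces $\Gamma_{qd}=A_5\times A_5$. The commutator subgroup of the image of $G$ in $U(2)_q\times U(2)_d$ is therefore $2I\times2I$, of order 14400.

Finally, suppose that $(\det g_q)^2=1$ for all $g\in G$, where $g_q$ is the action on $q$. Then

$$
c\,\big[(\bar q\,\mathbf V)\,\gamma_\mu\,(\epsilon^{ab}q_a\mathbf V_b)\big]^2+\text{h.c.}
$$

is invariant. Its $\Delta S=2$ coefficient is $c\,\mathbf V_1^4+c^*\,\mathbf V_2^{*4}$. This takes every complex value as $c$ varies, because $|\mathbf V_1/\mathbf V_2|\simeq|V_{td}/V_{ts}|\neq1$, in contradiction with (14). The character $\det g_q$ thus has order at least three, and $|G|\ge3\times14400=43200$.

The minimal group reproduces (14) at leading order. A larger one gives much higher accuracy. For $(2I\times Z_5)^3$, violating an $SU(2)$ factor takes twelve indices, and violating a $U(1)$ factor takes a net number of ten. In both cases at least eight spurions are needed. Every dimension-six coefficient then has its $U(2)^3$ form up to $\mathcal O(\varepsilon^8)$, which is about $10^{-11}$.

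## 5 Conclusions

The universality relations of MFV, and the $U(2)^3$ predictions for meson mixing, follow from finite symmetries. For the spurions of these two frameworks we have determined the minimal orders, 5760 and 43200. Table 1 shows how the size of the left-handed spurions selects the octahedral group in the first case and the icosahedral group in the second.

| $\Gamma_q$ | Yukawa spurions | ratio | $U(2)^3$ spurions | ratio |
|---|---|---|---|---|
| cyclic, dihedral | $1$ | $10^{7}$ | $1$ | $10^{7}$ |
| $A_4$ | $y_c^2$ | $80$ | $\lvert V_{cb}\rvert^2$ | $10^{4}$ |
| $S_4$ | $y_c^4$ | $8\times10^{-4}$ | $\lvert V_{cb}\rvert^4$ | $20$ |
| $A_5$ | $y_c^8$ | $10^{-13}$ | $\lvert V_{cb}\rvert^8$ | $7\times10^{-5}$ |

*Table 1. Size of the leading left-handed $\Delta S=2$ term that violates $SU(2)_q$, for generic orientation, and its approximate ratio to $|\lambda_{ds}|^2$.*

The minimal orders refer to these spurions, to the scaling (3) and to an untuned light-family orientation. Schemes with built-in right-handed alignment may admit smaller groups. As in $U(2)^3$, the symmetry singles out the third family. It does not explain the Yukawa hierarchies or constrain flavour-blind phases, and we have not treated lepton flavour. We have also not constructed a flavon potential. A finite group has no exact Goldstone bosons, but its pseudo-Goldstone bosons may be light.

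Within these limits, our results affect how future data should be read. The same relative correction in $s\to d$, $b\to d$ and $b\to s$ transitions would point to the Yukawa couplings as the source of flavour violation. It would not establish that the underlying flavour symmetry is continuous.
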